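\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\mc}{\operatorname{H}}
\newcommand{\cur}[1]{[\![#1]\!]}
\newcommand{\Mass}{\mathbf{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title[Marginally outer trapped surfaces with arbitrary boundary]{Marginally outer trapped surfaces spanning an arbitrary boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

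\begin{abstract}
We solve the Plateau problem for marginally outer trapped surfaces without requiring the boundary to lie on a barrier. In a compact domain with weakly untrapped boundary, a closed submanifold of codimension two spans such a surface whenever it bounds outside the horizons. The surface is stable, almost minimizing, and smooth along its whole boundary. Examples, one of them satisfying the dominant energy condition, show that the topological hypothesis is needed. The proofs use a Perron method for currents and a barrier argument for boundary regularity.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M^n,g,p)$ is a smooth initial data set of dimension $n\geq2$: a connected complete oriented Riemannian manifold with a symmetric $(0,2)$-tensor $p$. One thinks of a spacelike slice of a space-time and its second fundamental form. The null expansions of a hypersurface $\Sigma$ with unit normal $\nu$ are
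\[
\theta^\pm_\Sigma=\mc_\Sigma\pm\tr_\Sigma p,\qquad \mc_\Sigma=\div_\Sigma\nu,
\]
and $\Sigma$ is a \emph{marginally outer trapped surface} (MOTS) if $\theta^+_\Sigma=0$. Closed surfaces with $\theta^+=0$ or $\theta^-=0$ signal black or white holes. For general $p$ these equations have no known variational structure.

Following a proposal of R.~Schoen based on \cite{SY}, closed MOTSs between barriers were constructed by L.~Andersson and J.~Metzger \cite{AM} and by M.~Eichmair \cite{E1}. The main theorem of \cite{E1} solves the Plateau problem for a boundary $\Gamma^{n-2}$ that lies on the boundary of a smooth domain and cuts it into a strictly outer trapped and a strictly outer untrapped part. Eichmair and Metzger \cite{EM} showed, for $n\leq7$ and under the same hypotheses, that the solution can be chosen stable. This is used in the proof of the space-time positive mass theorem in \cite{EHLS}.

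These hypotheses put $\Gamma$ in a very special position. When $p=0$ nothing of the kind is needed: every null-homologous $\Gamma$ in a mean convex domain bounds an area minimizing current \cite{FF}, and this current is smooth along $\Gamma$ by the theorem of R.~Hardt and L.~Simon \cite{HS}, see also \cite{St}. F.~Duzaar and K.~Steffen \cite{D,DS2,DS3} extended this theory to the variational problem $\mc_\Sigma=h(x)$ under isoperimetric conditions on $h$. We are not aware of a corresponding result for general $p$. In this paper we prove one, with no smallness assumption, and we identify the obstruction to existence.

We first fix terminology. A \emph{spanning surface} for a closed oriented submanifold $\Gamma^{n-2}$ is a smooth compact oriented embedded hypersurface with oriented boundary $\Gamma$. For $U\subset M$ open, $\cB(U)$ is the set of bounded integer valued $BV$ functions with compact support in $U$. We write $\cur{\,\cdot\,}$ for the current of a function, set, or submanifold, $\Mass$ for mass, and $P$ for perimeter. As in \cite{DS1,E1}, an integer multiplicity $(n-1)$-current $T$ is \emph{$C$-almost minimizing} in $U$ if
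\begin{equation}\label{eq:am}
\Mass(T)\leq\Mass(T+\partial\cur\phi)+C\int|\phi|\qquad\text{for all }\phi\in\cB(U).
\end{equation}
Here and below, masses or perimeters of objects that agree off a compact set are compared on a precompact neighborhood of that set.

\begin{definition}\label{def:sol}
A \emph{solution} for $\Gamma$ in $U$ is an almost minimizing current $T$ in $U$ with $\partial T=\cur\Gamma$ in $U$ such that, off a relatively closed set of Hausdorff dimension $\leq n-8$ (empty if $n\leq7$), $\spt T\setminus\Gamma$ is a smooth embedded MOTS for the orientation of $T$.

It is \emph{regular along $\Gamma$} if near each point of $\Gamma\cap U$ it is either a smooth hypersurface with boundary $\Gamma$ and multiplicity one, or a smooth hypersurface that contains $\Gamma$ and has multiplicities $Q\geq2$ and $Q-1$ on the two sides of $\Gamma$.

It is \emph{stable} in an open set $O$ if the linearization of $\theta^+$ has non-negative principal Dirichlet eigenvalue on every compact connected smooth domain in the regular part of $O\cap\spt T\setminus\Gamma$, cf.\ \cite{AMS,EM}.
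\end{definition}

Let $\Omega\subset M$ be a bounded domain with non-empty smooth boundary. Assume that, for the outward normal,
\begin{equation}\label{eq:untrapped}
\mc_{\partial\Omega}\geq|\tr_{\partial\Omega}p|.
\end{equation}
Large coordinate spheres in asymptotically flat ends have this property. Put
\[
\lambda_\pm(x)=\max\bigl\{0,\ \max_\Pi(\mp\tr_\Pi p)\bigr\},
\]
where $\Pi$ ranges over the hyperplanes in $T_xM$. We call a set $D\subset\Omega$ of finite perimeter a \emph{future horizon region} if $\partial\cur D$ is a solution in $M$ with empty boundary and
\begin{equation}\label{eq:horizon}
P(D)\leq P(G)+\int_{D\setminus G}\lambda_+\qquad\text{for all }G\subset D.
\end{equation}
There is a largest such region (Corollary \ref{cor:horizon}), and we denote its closure by $D_+$. Replacing $p$ by $-p$ defines $D_-$. If $n\leq7$, then $D_\pm$ is a compact smooth domain, possibly empty, whose boundary has $\theta^\pm=0$. It thus lies in the corresponding trapped region of \cite{AM,E2}, and because of \eqref{eq:horizon} it may be smaller.

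\begin{theorem}[Plateau problem for arbitrary boundaries]\label{thm:main}
Let $\Omega$ satisfy \eqref{eq:untrapped} and let $S\subset\bar\Omega$ be a spanning surface for $\Gamma$.
\begin{enumerate}
\item[(a)] There is a solution $T$ for $\Gamma$ in $M\setminus(D_+\cup D_-)$ with support in $\bar\Omega$.
\item[(b)] Suppose that $S$ is homologous in $\bar\Omega$ to spanning surfaces $S_+\subset\bar\Omega\setminus D_+$ and $S_-\subset\bar\Omega\setminus D_-$. Then there is a solution $T$ for $\Gamma$ in all of $M$ that is supported in $\bar\Omega$ and homologous there to $S$. For all $\phi\in\cB(M)$ that vanish outside $\Omega$,
\begin{equation}\label{eq:sharp}
\Mass(T)\leq\Mass(T+\partial\cur\phi)+\int(\lambda_+\phi^-+\lambda_-\phi^+),\qquad\phi^\pm=\max\{\pm\phi,0\}.
\end{equation}
\end{enumerate}
In both cases $T$ is regular along $\Gamma$ and stable in $\Omega$.
\end{theorem}

No curvature condition is imposed on $S_\pm$. If $\Gamma\subset\Omega$, every integral chain bounded by $\Gamma$ in an open subset of $\Omega$ is homologous there to a spanning surface. So (b) applies whenever $\Gamma$ is null-homologous in $\Omega\setminus(D_+\cup D_-)$. If $n\leq7$, the closures of the sets where the current in (b) has multiplicity $\geq k$, $k=1,2,\dots$, are smooth compact embedded MOTSs whose boundaries partition $\Gamma$. In particular, \emph{every knot in a three-dimensional asymptotically flat initial data set that is null-homologous outside the horizon regions bounds a smooth compact embedded stable MOTS}. For disconnected $\Gamma$, points with $Q\geq2$ already occur for area minimizing currents.

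By \eqref{eq:horizon} with $G=\emptyset$, the sets $D_\pm$ are empty if $\int_E\lambda_\pm<P(E)$ for all $E\subset\Omega$ of positive measure. Thus (b) applies to every $S$ under an isoperimetric condition of the type used in the variational theory, for instance if $p$ vanishes or is small in $L^n(\Omega)$.

The boundary condition \eqref{eq:untrapped} is two-sided, while that of \cite{E1} is one-sided. The next theorem contains the results of \cite{E1,EM} on the Plateau problem. It allows weak inequalities, and barriers that meet at any angle or touch.

\begin{theorem}[Plateau problem between weak barriers]\label{thm:barriers}
Let $S_\pm\subset M$ be spanning surfaces for $\Gamma$ with $\theta^+_{S_-}\leq0\leq\theta^+_{S_+}$ and $\cur{S_+}=\cur{S_-}+\partial\cur b$, where $0\leq b\in\cB(M)$. Then there is a solution $T=\cur{S_-}+\partial\cur u$ for $\Gamma$ in $M$ with $0\leq u\leq b$. It is regular along $\Gamma$ and stable in $M\setminus S_+$, and \eqref{eq:sharp} holds whenever $0\leq u+\phi\leq b$.
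\end{theorem}

One would like Theorem \ref{thm:main}(b) to hold without its hypothesis. This is false.

\begin{theorem}[Non-existence]\label{thm:non}
Let $n\geq3$.
\begin{enumerate}
\item[(a)] There is an initial data set $(\R^n,\delta,p)$ in which some round $(n-2)$-sphere admits no solution, and in particular bounds no compact embedded MOTS. The data satisfy the dominant energy condition and agree with a slice of a Schwarzschild space-time outside a compact set, and all large balls about the origin satisfy \eqref{eq:untrapped}.
\item[(b)] Let $\Omega\subset(M,g)$ have $\mc_{\partial\Omega}\geq0$ and let $S\subset\bar\Omega$ be a spanning surface for $\Gamma$. Let $W\subset\Omega$ be open and contain a smooth loop in $\Omega\setminus\Gamma$ whose intersection number with $S$ is not zero. Then there is a tensor $p$ with compact support in $W$ such that $D_-=\emptyset$, $D_+\subset W$, and no solution for $\Gamma$ in $M$ is homologous to $S$.
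\end{enumerate}
\end{theorem}

Part (b) shows that our hypothesis is sharp as a condition on the location of the horizons. Indeed, let $\Gamma\subset\Omega$ and let $K\subset\Omega$ be a compact smooth domain whose boundary is transverse to $\Gamma$. If $S$ is not homologous to a spanning surface that avoids $K$, then the interior of $K$ contains a loop as in (b). This is a small meridian if $\Gamma$ meets $K$, and otherwise it exists by Lefschetz duality. Hence the problem is solvable in the class of $S$ for all $p$ with \eqref{eq:untrapped} and $D_\pm\subset K$ if, and only if, that class has a representative disjoint from $K$.

We do not use Jang's equation. The currents homologous to $S$ form a lattice, and we take the largest one between two obstacles that is both a viscosity sub solution and almost minimizing from one side. We then move the obstacles apart. Where the resulting currents fail to converge, their sheets accumulate on the boundary of a horizon region. The discovery that almost minimizing currents are the right class for MOTSs, and the use of the Perron method in this subject, are due to Eichmair \cite{E1}. Our version of the method adapts H.~Ishii's argument \cite{I}. Lattice arguments on covering spaces are familiar from variational problems, see \cite{B,CL}.

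The proofs of boundary regularity in \cite{HS,DS2,St} are given for minimizers of a functional. We take from \cite{HS} only the flatness of Euclidean tangent cones. At points with $Q\geq2$ we solve an auxiliary Plateau problem between the top and the bottom sheet and apply the Hopf lemma. Barriers that control the winding about $\Gamma$, together with a Hopf lemma, were used by M.~Novack and R.~Resende \cite{NR} to find flat blow-ups of anisotropic minimizers, building on the use of the polar angle in \cite{HS}. Lemmas \ref{lem:edge} and \ref{lem:hopf} are close in spirit to their tools.

Section \ref{sec:prelim} contains the technical lemmas. In Section \ref{sec:perron} we set up the Perron method, and in Section \ref{sec:bdry} we prove boundary regularity and Theorem \ref{thm:barriers}. Theorems \ref{thm:main} and \ref{thm:non} are proved in Sections \ref{sec:plateau} and \ref{sec:non}. The results (A1)--(A4) that we quote from geometric measure theory are stated in Appendix \ref{sec:gmt}.

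\section{Layers, trapped sets, and two maximum principles}\label{sec:prelim}

Sets are identified when they differ by a null set. We write $\bar E$ for the support of $\chi_E$, $E^c$ for the complement, and $\partial E=\bar E\cap\overline{E^c}$. Boundaries carry the outward normal.

Let $T$ be an integer multiplicity current with $\partial T=\cur\Gamma$ in an open set $U$. On a simply connected open set $V\subset U\setminus\Gamma$ we have $T=\partial\cur f$ for an integer valued $f\in BV_{\rm loc}(V)$, unique up to a constant \cite[\S27]{Si}. We call $f$ a \emph{potential} and the sets $\{f\geq k\}$, $k\in\mathbb Z$, the \emph{layers} of $T$. By the coarea formula, the mass measure of $T$ in $V$ is the sum of the perimeter measures of the layers. Hence, if $E$ is a layer and $E\Delta G\subset\subset V$, then
\begin{equation}\label{eq:layer}
\Mass(T+\partial\cur{\chi_G-\chi_E})-\Mass(T)\leq P(G)-P(E).
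\end{equation}

Given such a current $T_0$ and an integer valued $BV$ function $u$, put $T_u=T_0+\partial\cur u$ and $\cA(u)=\Mass(T_u)$. These currents have no mass on $\Gamma$. Applying $P(E\cup G)+P(E\cap G)\leq P(E)+P(G)$ to layers, we obtain
\begin{equation}\label{eq:lattice}
\cA(u\vee v)+\cA(u\wedge v)\leq\cA(u)+\cA(v),
\end{equation}
where $\vee$ and $\wedge$ denote maximum and minimum. Use this with $v=0$ and then repeatedly with $v=\pm1$, noting that $\cA(u+1)=\cA(u)$. For $\phi\in\cB(U)$ the result is
\begin{equation}\label{eq:split}
\cA(\phi)-\cA(0)\geq\sum_{k\geq1}\bigl(\cA(\chi_{\{\phi\geq k\}})-\cA(0)\bigr)+\sum_{k\geq1}\bigl(\cA(-\chi_{\{\phi\leq-k\}})-\cA(0)\bigr).
\end{equation}
It therefore suffices to check \eqref{eq:am} and \eqref{eq:sharp} for $\phi=\pm\chi_G$.

We will use three consequences of the divergence theorem. First, a spanning surface is $C$-almost minimizing with $C=\sup|\div z|$, where $z$ is a compactly supported extension of its normal with $|z|\leq1$. Second, let $\psi$ be smooth without critical points on an open set $B$, and let $z=\nabla\psi/|\nabla\psi|$ and $Y=\{\psi<c\}$. For $E\subset B$,
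\begin{align}
P(E\cap Y)&\leq P(E)-\int_{E\setminus Y}\div z&&\text{if }E\setminus Y\subset\subset B,\label{eq:cal1}\\
P(E\cup Y)&\leq P(E)+\int_{Y\setminus E}\div z&&\text{if }Y\setminus E\subset\subset B.\label{eq:cal2}
\end{align}
Third, if $\spt T_0\subset\bar\Omega$ for a bounded smooth domain $\Omega$, then
\begin{equation}\label{eq:cut}
\cA(\chi_\Omega v)\leq\cA(v)+C_\Omega\int_{M\setminus\Omega}|v|\qquad\text{for all }v\in\cB(M),
\end{equation}
where $C_\Omega$ depends only on $\Omega$ and $g$. Indeed, $T_{\chi_\Omega v}$ differs from the restriction of $T_v$ to $\bar\Omega$ by $\partial\Omega$ weighted with the exterior trace of $v$. The $L^1$ norm of this trace is at most $|Dv|(M\setminus\bar\Omega)+C_\Omega\int_{M\setminus\Omega}|v|$.

We write $\theta^\pm[\psi]$ for the expansions of the level sets of $\psi$ with normal $\nabla\psi/|\nabla\psi|$. Note that $\theta^+[-\psi]=-\theta^-[\psi]$.

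\begin{definition}
A set $E$ is \emph{future trapped} at $x\in\bar E$ if $\theta^+[\psi](x)\leq0$ for every smooth $\psi$ with $d\psi(x)\neq0$ whose restriction to $\bar E$ has a local maximum at $x$. It is future trapped in an open set $V$ if this holds at all $x\in\bar E\cap V$. \emph{Past trapped} sets are defined with $\theta^-$.
\end{definition}

It suffices to test with strict maxima. A smooth domain is future trapped exactly when $\theta^+\leq0$ on its boundary. We have the usual two properties of viscosity sub solutions, for either time orientation.
\begin{enumerate}
\item[(T1)] If $E'\subset E$ and $E'$ is trapped at $x\in\bar E'$, then so is $E$. In particular, finite unions of trapped sets are trapped.
\item[(T2)] If the $E_i$ are trapped in $V$ and $\bar E_i\to\bar E$ locally in the Hausdorff sense, then $E$ is trapped in $V$. This applies to increasing unions.
\end{enumerate}
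The first is immediate. The second holds because a strict local maximum point on $\bar E$ is a limit of local maximum points on the sets $\bar E_i$.

\begin{definition}
An integer multiplicity current $T$ with $\partial T=\cur\Gamma$ in $U$ is a \emph{sub solution} if its layers are future trapped and \eqref{eq:am} holds for some $C$ and all $\phi\leq0$. It is a \emph{super solution} if the complements of its layers are past trapped and \eqref{eq:am} holds for some $C$ and all $\phi\geq0$.
\end{definition}

\begin{lemma}[Interior regularity]\label{lem:int}
The following are equivalent.
\begin{enumerate}
\item[(i)] $T$ is both a sub and a super solution.
\item[(ii)] $T$ is almost minimizing, and $\theta^+=0$ almost everywhere on the regular part of the boundary of each layer.
\item[(iii)] $T$ is a solution.
\end{enumerate}
In this case the potentials are locally bounded, and a point of $\spt T\setminus\Gamma$ is regular for $T$ if it is regular for every layer whose boundary contains it.
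\end{lemma}

\begin{proof}
In each case $T$ is almost minimizing, by \eqref{eq:split}. By \eqref{eq:layer} so are its layers, with the same constant. By (A1), only finitely many of their boundaries meet a given compact subset of $V$, so the potentials are locally bounded. By (A2), the regular part of the boundary of a layer $E$ is locally a $W^{2,q}$ graph for all $q<\infty$. It is therefore twice differentiable almost everywhere, and at such points (i) gives $\theta^+=0$. So (i) implies (ii). Clearly (iii) implies (ii).

Assume (ii). The regular part of $\partial E$ is a smooth MOTS by Schauder theory. A point where a test function touches $\bar E$ or $\overline{E^c}$ is regular by (A2), so (i) holds. If the boundaries of two layers meet at a point that is regular for both, they have the same normal there because the layers are nested. They then agree nearby, by the strong maximum principle. This gives the last assertion and, with (A2), (iii).
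\end{proof}

Near a point of $\Gamma$ we use \emph{adapted coordinates} $(y,s,t)\in\R^{n-2}\times\R\times\R$ centered at that point, in which $\Gamma=\{s=t=0\}$ and $g_{ij}(0)=\delta_{ij}$. Let $B_r$ be the coordinate ball about $0$, let $B_r^+=B_r\cap\{s>0\}$, and let $\vartheta$ be the polar angle in the $(s,t)$-plane. Consider the half-spaces and slightly larger sectors
\[
Z_\alpha=\{\alpha<\vartheta<\alpha+\pi\},\qquad V_\alpha=\{\alpha-\tfrac{\pi}{16}<\vartheta<\alpha+\tfrac{17\pi}{16}\}.
\]
They are disjoint from $\Gamma$. The next lemma prevents a trapped set from hiding in a thin neighborhood of $\Gamma$.

\begin{lemma}[Maximum principle at $\Gamma$]\label{lem:edge}
There are $r_0>0$ and compact sets $K_\alpha\subset V_\alpha\cap B_3$, obtained from $K_0$ by rotation, with the following property. If $r<r_0$, if $E$ is future or past trapped in $V_\alpha\cap B_{3r}$, and if $\bar E\cap rK_\alpha=\emptyset$, then $\bar E\cap Z_\alpha\cap B_r=\emptyset$.
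\end{lemma}

\begin{proof}
The estimates below are uniform under rotation, so let $\alpha=0$. Put $\psi=t+\kappa(ns^2-|y|^2)$. On $\bar B_1$ its level sets have Euclidean mean curvature $4\kappa+O(\kappa^3)$. Fix $\kappa>0$ so small that this is at least $\kappa$ and that $n\kappa<\tan\frac\pi{16}$. Then $\bar B_1\cap\{\psi\geq0\}\subset V_0\cup\{0\}$. Let $K_0$ be the union of the translates of $\partial B_1\cap\{\psi\geq0\}$ by the vectors $q=(y,0,0)$ with $|y|\leq1$. The functions $\psi_q(x)=\psi(x/r-q)$ satisfy $\theta^\pm[\psi_q]\geq\kappa/r-O(1)>0$ on $rq+\bar B_r$ if $r$ is small.

Suppose that $(y,s,t)\in\bar E\cap B_r$ with $t>0$, and take $q=(y/r,0,0)$. Then $\psi_q>0$ at this point. For $c>0$ the set $\{\psi_q\geq c\}\cap(rq+\bar B_r)$ is a compact subset of $V_0\cap B_{3r}$. Hence $\psi_q$ attains a positive maximum on $\bar E\cap(rq+\bar B_r)$. The maximum point is not in $rK_0$, so it lies in the open ball. This is impossible since $E$ is trapped.
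\end{proof}

\begin{lemma}[Hopf lemma]\label{lem:hopf}
Let $v(y,s)$ be smooth on $\{s\geq0\}$ near $0$, with $v(0)=0$ and $dv(0)=0$, and let its graph be a MOTS for the upward normal. Let $E$ be a layer of a solution in $B_r^+$ that contains $B_r^+\cap\{t<v\}$ or is contained in it. Suppose that $r_i^{-1}E\to\{t<0\}$ in $L^1_{\rm loc}(\{s>0\})$ for some $r_i\searrow0$. Then, near $0$, the part of the graph in $\{s>0\}$ lies in $\partial E$.
\end{lemma}

\begin{proof}
We treat the case $E\supset B_r^+\cap\{t<v\}$. The other follows on replacing $E,t,v,p$ by $E^c,-t,-v,-p$. We work over a small half-ball $\Delta=\{\xi=(y,s):|\xi|<3\sigma,\ s>0\}$. The set of $\xi\in\Delta$ with $(\xi,v(\xi))\in\partial E$ is relatively closed. It is open by (A2) and the strong maximum principle. Suppose that it is empty.

Let $\xi_0=(0,\sigma)$, $B'=\{|\xi-\xi_0|<\sigma\}$, and $\eta=e^{-\beta|\xi-\xi_0|^2}-e^{-\beta\sigma^2}$. Let $\mathcal L$ be the linearization at $v$ of the elliptic operator that assigns to a function the expansion $\theta^+$ of its graph. Fix $\beta$ so large that $\mathcal L\eta+|\mathcal L1|\,\eta<0$ on the annulus $\sigma/2\leq|\xi-\xi_0|\leq\sigma$.

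Put $\psi=v+\eps\eta-t$. If $\eps>0$ is small, then $\psi<0$ on the part of $\overline{E^c}$ over $\{|\xi-\xi_0|\leq\sigma/2\}$. Also $\psi\leq\eps\eta$ on $\overline{E^c}$. So if $\psi$ is positive somewhere on the part of $\overline{E^c}$ over $B'$, it attains its maximum $\tau$ there at a point over the open annulus, where $0<\tau\leq\eps\eta$. The level set through this point is the graph of $v+\eps\eta-\tau$. Hence, at this point,
\[
-\theta^-[\psi]=\eps\mathcal L\eta-\tau\mathcal L1+O(\eps^2)<0,
\]
which is impossible because $E^c$ is past trapped. Thus $E\supset B_r^+\cap\{t<v+\eps\eta\}$ over $B'$. The limit of $r_i^{-1}E$ then contains $\{t<cs,\ s>0\}$ with $c=\eps\,\partial_s\eta(0)>0$, a contradiction.
\end{proof}

\section{The Perron method for currents}\label{sec:perron}

Fix an integer multiplicity current $T_0$ of finite mass with $\partial T_0=\cur\Gamma$ in $U$, and obstacles $a\leq b$ in $\cB(U)$. We write $[u,v]=\{w\in\cB(U):u\leq w\leq v\}$ and let $f_0$ stand for any local potential of $T_0$. The functional
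\[
\cJ(u)=\cA(u)-\int\lambda_+u
\]
satisfies \eqref{eq:lattice}. We write $u\preceq v$ if $u\leq v$ and $v$ minimizes $\cJ$ on $[u,v]$.

\begin{definition}
The class $\cS$ consists of all $u\in[a,b]$ such that $a\preceq u$ and, for all $f_0$ and $k$, the layer $\{f_0+u\geq k\}$ is future trapped outside $\overline{\{f_0+a\geq k\}}$.
\end{definition}

\begin{lemma}[Basic properties of the class]\label{lem:class}
If $a\preceq u\preceq v$, then $a\preceq v$. The class $\cS$ has a largest element.
\end{lemma}

\begin{proof}
If $a\preceq u$ and $w\geq a$, then $\cJ(w\wedge u)\geq\cJ(u)$, so that \eqref{eq:lattice} gives
\begin{equation}\label{eq:key}
\cJ(w\vee u)\leq\cJ(w).
\end{equation}
If also $u\preceq v$ and $w\in[a,v]$, then $\cJ(v)\leq\cJ(w\vee u)\leq\cJ(w)$. This is the first assertion.

Clearly $a\in\cS$. If $u,v\in\cS$, then $u\vee v\in\cS$ by (T1) and two applications of \eqref{eq:key}. So there is a non-decreasing sequence $u_i\in\cS$ along which $\int u_i$ tends to its supremum over $\cS$. It is bounded in $BV$ because $\cJ(u_i)\leq\cJ(a)$, so its limit $u$ lies in $[a,b]$. For $w\in[a,u]$ we have $\cJ(u)\leq\liminf\cJ(w\vee u_i)\leq\cJ(w)$. With (T2) this shows that $u\in\cS$. If $v\in\cS$, then $\int u\vee v\leq\int u$, and so $v\leq u$.
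\end{proof}

We call the largest element of $\cS$ the \emph{Perron solution} for $(T_0,a,b)$.

\begin{theorem}\label{thm:perron}
The Perron solution $u$ has the following properties.
\begin{enumerate}
\item[(i)] $\cA(u)\leq\cA(v)+\int\bigl(\lambda_+(u-v)^++\lambda_-(v-u)^+\bigr)$ for all $v\in[a,b]$.
\item[(ii)] $\{f_0+u\geq k\}$ is future trapped outside $\overline{\{f_0+a\geq k\}}$.
\item[(iii)] $\{f_0+u<k\}$ is past trapped outside $\overline{\{f_0+b<k\}}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Property (ii) holds by definition. Put $f=f_0+u$ and $E_k=\{f\geq k\}$.

To prove (i), let $v$ minimize $\cA(v)+\int\lambda_-v$ on $[u,b]$. We claim that $v\in\cS$. Since $\lambda_\pm\geq0$ we have $u\preceq v$, hence $a\preceq v$. Consider a layer $E=\{f_0+v\geq k\}$. By (T1) it suffices to show that $E$ is future trapped at each $x\in\bar E\setminus\bar E_k$. If it is not, there are a ball $B$ about $x$, disjoint from $\bar E_k$, and a function $\psi$ with $\theta^+[\psi]>0$ on $B$ whose restriction to $\bar E\cap\bar B$ has the strict maximum $0$ at $x$. For small $\delta>0$ the set $X=E\cap B\cap\{\psi\geq-\delta\}$ has positive measure and $X\subset\subset B$. The level sets of $\psi$ have mean curvature $>-\lambda_-$. So \eqref{eq:layer} and \eqref{eq:cal1} give $\cA(v-\chi_X)<\cA(v)+\int_X\lambda_-$. As $v-\chi_X\in[u,b]$, this contradicts the choice of $v$.

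Thus $v\in\cS$, and so $v=u$. This proves (i) on $[u,b]$. On $[a,u]$ it holds because $a\preceq u$. The general case follows from \eqref{eq:lattice}.

Suppose that (iii) fails at $x$. Changing the sign of the test function, we find a ball $B$ about $x$ on which $f_0+b\geq k$, and a function $\psi$ with $\theta^+[\psi]<0$ on $B$ whose restriction to $\overline{E_k^c}\cap\bar B$ has the strict minimum $0$ at $x$. Let $Y=B\cap\{\psi<\delta\}$. For small $\delta>0$ the set $Y\setminus E_k$ has positive measure and $Y\setminus E_k\subset\subset B$. Then
\[
v=u+(k-f)^+\chi_Y
\]
lies in $[u,b]$ and differs from $u$. In $B$ the layers of $T_v$ are $E_j\cup Y$ for $j\leq k$ and $E_j$ for $j>k$. By (T1) they are future trapped where $\cS$ requires it.

If $w\in[u,v]$, the layers $G_j$ of $T_w$ satisfy $G_j\cup Y=E_j\cup Y$ for $j\leq k$ and $G_j=E_j$ for $j>k$. The level sets of $\psi$ have mean curvature $<\lambda_+$, so \eqref{eq:cal2} gives
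\[
\cA(v)-\cA(w)=\sum_{j\leq k}\bigl(P(G_j\cup Y)-P(G_j)\bigr)\leq\sum_{j\leq k}\int_{Y\setminus G_j}\lambda_+=\int\lambda_+(v-w).
\]
Hence $u\preceq v$ and $v\in\cS$. This contradicts the maximality of $u$.
\end{proof}

\begin{corollary}\label{cor:barriers}
If $T_a$ is a sub solution and $T_b$ is a super solution in an open set $O\subset U$, then $T_u$ is a solution in $O$.
\end{corollary}

\begin{proof}
By (T1), properties (ii) and (iii) hold in $O$ with no exceptional points. Let $v=u-\phi$ with $0\leq\phi\in\cB(O)$. By \eqref{eq:lattice}, (i), and the hypothesis on $T_a$,
\[
\cA(v)\geq\cA(v\vee a)+\cA(v\wedge a)-\cA(a)\geq\cA(u)-\int(\lambda_++C)\phi,
\]
where $\lambda_+$ is needed only on the compact set $\spt(b-a)$. The case $v=u+\phi$ is analogous. Now apply Lemma \ref{lem:int}.
\end{proof}

\begin{corollary}\label{cor:horizon}
If $\Omega$ satisfies \eqref{eq:untrapped}, the Perron solution for $(0,0,\chi_\Omega)$ is the characteristic function of the largest future horizon region.
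\end{corollary}

\begin{proof}
It defines a future horizon region by Corollary \ref{cor:barriers} and Theorem \ref{thm:perron}(i). If $D$ is any such region, then $\chi_D\in\cS$ by Lemma \ref{lem:int} and \eqref{eq:horizon}.
\end{proof}

\begin{lemma}[Stability]\label{lem:stable}
Let $u$ be the Perron solution. Let $\Sigma_0\subset\spt T_u\setminus\Gamma$ be a compact connected smooth domain near which $T_u$ is a positive multiple of a smooth MOTS. If $u<b$ in a collar of $\Sigma_0$ on the side into which $\nu$ points, then the linearization $L$ of $\theta^+$ has non-negative principal Dirichlet eigenvalue on $\Sigma_0$.
\end{lemma}

\begin{proof}
Suppose that the eigenvalue $\mu$ is negative, and let $\zeta_0$ be a positive eigenfunction. For $\zeta=\zeta_0+\delta\zeta_0^2$ we have $L\zeta=(\mu+O(\delta))\zeta_0-2\delta|\nabla\zeta_0|^2$. Since $\nabla\zeta_0\neq0$ on $\partial\Sigma_0$, we can fix $\delta>0$ so that $L\zeta<0$ on all of $\Sigma_0$. For small $\eps>0$, the normal graphs of $\tau\zeta$ with $0<\tau\leq\eps$ then have $\theta^+<0$ and foliate a thin lens $Y$. We have $v=u+\chi_Y\in[u,b]$.

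In passing from $T_u$ to $T_v$, the largest layer $E$ bounded by $\Sigma_0$ is replaced by $E\cup Y$. By (T1) this preserves the trapping condition in $\cS$. The unit normal $z$ of the foliation is smooth on $\bar Y\setminus\partial\Sigma_0$, and $\div z$ is bounded and at most $\lambda_+$. The proof of \eqref{eq:cal2} applies to $z$, because cutting $z$ off within distance $\rho$ of the $(n-2)$-manifold $\partial\Sigma_0$ causes an error that tends to $0$ with $\rho$. It gives $P(E\cup Y)\leq P(E\cup G)+\int_{Y\setminus G}\lambda_+$ for all $G\subset Y$. So $u\preceq v$ and $v\in\cS$, a contradiction.
\end{proof}

\section{Regularity up to the boundary}\label{sec:bdry}

\begin{theorem}\label{thm:bdry}
Every solution $T$ is regular along $\Gamma$.
\end{theorem}

\begin{proof}
Fix a point of $\Gamma$. By (A4) there are adapted coordinates, an integer $Q\geq1$, and radii $r_i\searrow0$ such that $r_i^{-1}T$ converges to the plane $\{t=0\}$ with upward normal, with multiplicity $Q$ on $\{s>0\}$ and $Q-1$ on $\{s<0\}$. If $Q=1$, the assertion follows from (A4) and Schauder theory. Let $Q\geq2$.

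\emph{Step 1: the top and the bottom layer.} Let $f$ be a potential of $T$ on the universal cover of $B_r\setminus\Gamma$, on which $\vartheta$ is real valued. We identify $\{s>0\}$ with $\{|\vartheta|<\pi/2\}$. By the Poincar\'e inequality and $BV$ compactness there are integers $c_i$ such that $f(r_i\,\cdot)-c_i$ converges in $L^1_{\rm loc}$ to a potential of the limit. We normalize this potential so that its values are
\[
1,\quad Q,\quad0,\quad Q-1\qquad\text{for $\vartheta$ in }\ (-2\pi,-\pi),\quad(-\pi,0),\quad(0,\pi),\quad(\pi,2\pi),
\]
respectively. It is $\leq Q-1$ on $V_{\pi/8}$ and $\geq1$ on $V_{-9\pi/8}$. By (A1), for large $i$ the closure of $\{f-c_i\geq Q\}$ misses $r_iK_{\pi/8}$ and the closure of $\{f-c_i<1\}$ misses $r_iK_{-9\pi/8}$. Lemma \ref{lem:edge} gives
\begin{equation}\label{eq:wind}
f\leq c_i+Q-1\ \text{ on }B_{r_i}\cap Z_{\pi/8},\qquad f\geq c_i+1\ \text{ on }B_{r_i}\cap Z_{-9\pi/8}.
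\end{equation}
Fix one such $i$. For large $j$, $f$ takes the value $c_j$ on part of the first set and the value $c_j+Q$ on part of the second. Hence $|c_j-c_i|\leq Q-1$. Passing to a subsequence and subtracting a constant from $f$, we may assume that all $c_i$ vanish.

Let $E_k=\{f\geq k\}\cap\{s>0\}$. Then $r_i^{-1}E_k\to\{t<0\}$ in $\{s>0\}$ for $1\leq k\leq Q$. By \eqref{eq:wind}, in a small half-ball,
\begin{equation}\label{eq:order}
E_Q\subset\{t<s/2\},\qquad\{t<-s/2\}\subset E_1.
\end{equation}

\emph{Step 2: a smooth solution between them.} Let $h(s)=s-\beta s^2$, and give $F_\pm=\{t=\pm h(s),\ s\geq0\}$ the upward normal. Fix $\beta$ large and then $\rho$ small, so that on $U=B_{2\rho}$ we have $\theta^+_{F_-}<0<\theta^+_{F_+}$, the inclusions \eqref{eq:order}, and $h(s)\geq s/2$ for $s\geq0$. Let $W=\{|t|<h(s)\}$ be the wedge between $F_-$ and $F_+$. We apply Section \ref{sec:perron} with
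\[
T_0=\cur{F_-},\qquad a=\chi_{E_Q\cap W\cap B_\rho},\qquad b=\chi_{E_1\cap W\cap B_\rho}.
\]
These functions are in $\cB(U)$, since the perimeter of $E_k$ in $B_{2\rho}^+$ is bounded by the mass of $T$ there. In $B_\rho$ the currents $T_a$ and $T_b$ are supported in $\bar W$, which meets $\{s\leq0\}$ only in $\Gamma$. By \eqref{eq:order}, in $B_\rho^+$ they are the boundaries of
\[
G_a=E_Q\cup\{t<-h\}\qquad\text{and}\qquad G_b=E_1\cap\{t<h\}.
\]
By (T1), $G_a$ is future trapped and $G_b^c$ is past trapped.

To see that $T_a$ is a sub solution in $B_\rho$, it remains to compare $a$ with $w=a-\phi$, where $0\leq\phi\in\cB(B_\rho)$. Since $F_-$ is smooth, $T_0$ is almost minimizing, and \eqref{eq:lattice} gives $\cA(w)\geq\cA(w^+)-C\int w^-$. Here $w^+=a-\chi_X$ with $X\subset E_Q\cap W$ and $X\subset\subset B_\rho$. The current $\partial\cur X$ has no mass outside $B_\rho^+$. Hence, with perimeters taken in $B_\rho^+$ and arguing as for \eqref{eq:layer},
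\begin{align*}
\cA(a)-\cA(w^+)&=P(G_a)-P(G_a\setminus X)\leq P(E_Q)-P(E_Q\setminus X)\\
&\leq\Mass(T)-\Mass(T-\partial\cur X)\leq C|X|.
\end{align*}
The first inequality is the lattice inequality for the sets $E_Q$ and $G_a\setminus X$. So $T_a$ is a sub solution in $B_\rho$. The same argument with $F_+$ and $E_1^c$ shows that $T_b$ is a super solution there.

Corollary \ref{cor:barriers} yields a solution for $\Gamma$ in $B_\rho$ with support in $\bar W$. In $B_\rho^+$ it is the boundary of a set $G$ with $E_Q\subset G_a\subset G\subset G_b\subset E_1$. Its tangent cones at $0$ lie in $\{|t|\leq s\}$, so by (A4) they are half-planes of multiplicity one. By the case already treated, this solution is near $0$ the graph $\Sigma'$ of a function $v(y,s)$ that is smooth on $\{s\geq0\}$ and vanishes on $\{s=0\}$. Thus
\[
E_Q\subset\{t<v\}\subset E_1\qquad\text{in a small half-ball.}
\]
Rescaling by $r_i$ shows that $dv(0)=0$.

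\emph{Step 3: conclusion.} We work in a sufficiently small ball about $0$. By Lemma \ref{lem:hopf}, $\Sigma'\setminus\Gamma$ lies in $\partial E_1\cap\partial E_Q$, and hence in $\partial E_k$ for $1\leq k\leq Q$. So $T$ has the upward orientation and multiplicity at least $Q$ almost everywhere on $\Sigma'$. The current $T''=T-\cur{\Sigma'}$ therefore has mass $\Mass(T)-\Mass(\cur{\Sigma'})$. By the triangle inequality it inherits \eqref{eq:am} from $T$. It has no boundary, and it satisfies the equation almost everywhere. By Lemma \ref{lem:int} it is a solution with empty boundary.

The currents $r_i^{-1}T''$ converge to $\{t=0\}$ with multiplicity $Q-1$. So each layer of $T''$ whose boundary contains $0$ has a flat tangent cone there. By (A2) and Lemma \ref{lem:int}, $T''=(Q-1)\cur{\Sigma''}$ near $0$ for a smooth MOTS $\Sigma''$. Since $T''$ has positive multiplicity on $\Sigma'$, we have $\Sigma'\subset\Sigma''$. This is the assertion.
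\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:barriers}]
The currents $\cur{S_-}$ and $\cur{S_+}$ are a sub and a super solution. Let $u$ be the Perron solution for $(\cur{S_-},0,b)$ and let $T=T_u$. Corollary \ref{cor:barriers} and Theorems \ref{thm:perron} and \ref{thm:bdry} give everything except stability. Away from $S_+$, the function $u-b\leq0$ is a potential of $T$. It drops when $\spt T$ is crossed in the direction $\nu$, so Lemma \ref{lem:stable} applies.
\end{proof}

In the setting of \cite[Theorem 1.1]{E1} we have $b=\chi_\Omega$ and $S_+\cup S_-=\partial\Omega$. Then $T$ has multiplicity one, so $Q=1$ along $\Gamma$. If the barriers are strict, $\spt T\setminus\Gamma$ cannot touch them, by Lemma \ref{lem:int}(i). This recovers that theorem and its refinement in \cite{EM}. Inequality \eqref{eq:sharp} lowers the almost minimizing constant $2n\sup|p|$ stated there to $(n-1)\sup|p|$.

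\section{The Plateau problem for arbitrary boundaries}\label{sec:plateau}

In this section we prove Theorem \ref{thm:main}. For part (a) put $S_+=S_-=S$. In both parts let $T_0=\cur{S_+}$ and write $\cur{S_-}=T_0+\partial\cur w$, where $w$ vanishes outside $\Omega$. The function $w$ is bounded. Indeed, near a point of $\Gamma$ both surfaces have bounded potentials on the complement of a half-plane through $\Gamma$ that is tangent to neither.

Let $c=\sup|w|+2$. For integers $N\geq c$ let $u_N$ be the Perron solution for
\[
a=w-N\chi_\Omega,\qquad b=N\chi_\Omega.
\]
It vanishes outside $\Omega$. Let $\Lambda_\pm$ equal $\lambda_\pm$ on $\Omega$ and $C_\Omega$ elsewhere, and let $C_0$ bound both functions. By Theorem \ref{thm:perron}(i) and \eqref{eq:cut},
\begin{equation}\label{eq:star}
\cA(u_N)\leq\cA(v)+\int\bigl(\Lambda_+(u_N-v)^++\Lambda_-(v-u_N)^+\bigr)
\end{equation}
for all $v\in\cB(M)$ such that $a\leq v\leq b$ on $\Omega$.

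We use potentials $f_0$ of $T_0$ with values in $\{0,1\}$. These exist near every point of $M\setminus\Gamma$. They also exist on the sectors $V_\alpha$, in adapted coordinates in which $S_+$ is a half-plane. Put $E_{N,k}=\{f_0+u_N\geq k\}$.

\begin{lemma}\label{lem:middle}
If $k\geq c-N$, then $E_{N,k}$ is future trapped. If $k\leq N-c$, its complement is past trapped. If $|k|\leq N-c$, it is $C_0$-almost minimizing.
\end{lemma}

\begin{proof}
If $k\geq c-N$, then $\{f_0+a\geq k\}=\{f_0\geq k\}\setminus\Omega$. As $f_0$ is locally constant off $\bar\Omega$, this set agrees near each point with $\emptyset$ or $M\setminus\Omega$. By \eqref{eq:untrapped}, $M\setminus\Omega$ is both future and past trapped. The first assertion now follows from Theorem \ref{thm:perron}(ii) and (T1), and the second is analogous. If $|k|\leq N-c$ and $G$ is a compact perturbation of $E=E_{N,k}$, then $v=u_N+\chi_G-\chi_E$ is admissible in \eqref{eq:star}. Apply \eqref{eq:layer}.
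\end{proof}

\begin{lemma}[Divergence occurs only in the horizon regions]\label{lem:bound}
The functions $u_N$ are bounded above on compact subsets of $M\setminus D_+$, and bounded below on compact subsets of $M\setminus D_-$, uniformly in $N$.
\end{lemma}

\begin{proof}
Reverse the orientations of all currents, exchange $S_+$ and $S_-$, and replace $p$ by $-p$ and $u_N$ by $w-u_N$. This preserves the conclusions of Theorem \ref{thm:perron}, which are all that we use. So it suffices to bound the $u_N$ above near a given point $x\notin D_+$.

First let $x\notin\Gamma$. If there is no such bound, there are $x_i\to x$, integers $m_i\to\infty$, and $N_i\geq m_i$ such that $x_i\in\overline{\{u_i\geq m_i\}}$, where $u_i=u_{N_i}$. Let $j_i=\lfloor\sqrt{m_i}\rfloor$. The number of disjoint intervals $[k-1,k+j_i]$ that fit into $[m_i/3,2m_i/3]$ tends to infinity. Since $\Omega$ has finite volume, we can choose one of them, with $k=k_i\in\mathbb Z$, so that
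\begin{equation}\label{eq:thin}
|\{k_i-1\leq u_i\leq k_i+j_i\}|\to0.
\end{equation}
Let $\phi_i=(u_i-k_i)^+\wedge j_i$ and $\eta_i=\phi_i/j_i$. For any bounded set $G$ of finite perimeter, $v=u_i-\phi_i+j_i\chi_G$ is admissible in \eqref{eq:star}. The coarea formula gives $|Du_i|=|D(u_i-\phi_i)|+|D\phi_i|$. Also, $\cA(\cdot)$ differs from the total variation by at most $\Mass(T_0)$. Dividing \eqref{eq:star} by $j_i$ we obtain
\[
|D\eta_i|(M)\leq P(G)+\frac{2\Mass(T_0)}{j_i}+\int\bigl(\Lambda_+(\eta_i-\chi_G)^++\Lambda_-(\chi_G-\eta_i)^+\bigr).
\]
With $G=\emptyset$ this bounds $\eta_i$ in $BV$. By \eqref{eq:thin}, a subsequence converges in $L^1$ to $\chi_D$ for some $D\subset\Omega$, and
\[
P(D)\leq P(G)+\int_{D\setminus G}\Lambda_++\int_{G\setminus D}\Lambda_-\qquad\text{for all such }G.
\]
So $D$ is almost minimizing in $M$ and satisfies \eqref{eq:horizon}.

By \eqref{eq:thin}, the layers $E_{N_i,k_i}$ also converge to $D$ wherever they are defined. By Lemma \ref{lem:middle}, (A3), and (T2), $\partial\cur D$ is a solution in $M\setminus\Gamma$. Since $\Gamma$ has vanishing $(n-1)$-dimensional measure, it is a solution in $M$ by Lemma \ref{lem:int}(ii). Hence $D$ is a future horizon region and $\bar D\subset D_+$. But $x_i\in\overline{E_{N_i,k_i}}$, so $x\in\bar D$ by (A3). This is a contradiction.

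Now let $x\in\Gamma$. Choose adapted coordinates in which $S_+$ is a half-plane, and $r<r_0$ with $B_{3r}\cap D_+=\emptyset$. The union of the sets $rK_\alpha$ of Lemma \ref{lem:edge} is a compact subset of $B_{3r}\setminus\Gamma$. By the first case there is an integer $m\geq0$ such that $u_N\leq m$ near this set for all $N$. The layer $E_{N,m+2}$ in $V_\alpha\cap B_{3r}$ is future trapped, and its closure misses $rK_\alpha$. By Lemma \ref{lem:edge} it misses $Z_\alpha\cap B_r$. As $\alpha$ is arbitrary, $u_N\leq m+1$ on $B_r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
By Lemma \ref{lem:bound} there is $m\geq0$ such that, for all $N$, we have $u_N\leq m$ near $S_+$ and $u_N\geq-m$ near $S_-$. Fix $N>m+c$, and put $u=u_N$ and $T=T_u$.

We check that every layer $E_{N,k}$ is future trapped near every $x\notin\Gamma$. If $x\notin S_-$, then $f_0+w$ is constant near $x$. So $\{f_0+a\geq k\}$ agrees there with $\emptyset$, $M\setminus\Omega$, or $M$, and Theorem \ref{thm:perron}(ii) and (T1) apply. If $x\in S_-$, then either $k\geq c-N$ and Lemma \ref{lem:middle} applies, or $k<-m$ and the layer contains a neighborhood of $x$. In the same way, the complements of all layers are past trapped.

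Let $G$ be a bounded set of finite perimeter. The function $v=(u+\chi_G)\wedge N$ is admissible in \eqref{eq:star} and equals $u+\chi_G$ near $S_+$. Away from $S_+$, $\cA$ is the total variation, which does not increase under truncation. Hence
\[
\cA(u)\leq\cA(v)+\int_G\Lambda_-\leq\cA(u+\chi_G)+\int_G\Lambda_-.
\]
Similarly, $v=(u-\chi_G)\vee(w-N)$ is admissible and equals $u-\chi_G$ near $S_-$. Since $T_v=\cur{S_-}+\partial\cur{v-w}$, we get $\cA(u)\leq\cA(u-\chi_G)+\int_G\Lambda_+$. By \eqref{eq:split}, $T$ is $C_0$-almost minimizing in $M$ and satisfies \eqref{eq:sharp}.

Thus $T$ is a solution by Lemma \ref{lem:int}, and it is regular along $\Gamma$ by Theorem \ref{thm:bdry}. Finally, $u<N$ on the side of the regular part of $\spt T$ into which $\nu$ points. Near $S_+$ this holds since $u\leq m$, and elsewhere since $u\leq N$ is a potential of $T$. So $T$ is stable in $\Omega$ by Lemma \ref{lem:stable}.
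\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Let $O=M\setminus(D_+\cup D_-)$ and let $O'\subset\subset O$ be open. By Lemma \ref{lem:bound} the $u_N$ are uniformly bounded on $O'$. For large $N$, the functions $u_N\pm\chi_G$ with $G\subset O'$ are admissible in \eqref{eq:star}, and Lemma \ref{lem:middle} covers all layers that are non-trivial in $O'$. So $T_{u_N}$ is a $C_0$-almost minimizing solution in $O'$. It is stable in $O'\cap\Omega$ by Lemma \ref{lem:stable}.

For small balls $B\subset\subset O$, the choice $v=(1-\chi_B)u_N$ in \eqref{eq:star} bounds the mass of $T_{u_N}$ in $B$ independently of $N$. So a subsequence of the $u_N$ converges in $L^1_{\rm loc}(O)$ to some $u\in BV_{\rm loc}(O)$. By (A3), (T2), and Lemma \ref{lem:int}, $T=T_u$ is a solution in $O$. It is regular along $\Gamma$ by Theorem \ref{thm:bdry}. Near the regular part of $\spt T\setminus\Gamma$, the boundaries of the layers converge smoothly by (A3) and Schauder estimates. The principal eigenvalue is continuous under such convergence, so $T$ is stable in $\Omega$.
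\end{proof}

\section{Boundaries that span no marginally outer trapped surface}\label{sec:non}

\begin{lemma}[A loop of trapped spheres]\label{lem:loop}
Let $S$ be a spanning surface for $\Gamma$, and let the loop $\gamma:\R/\mathbb Z\to M\setminus\Gamma$ have intersection number $m\neq0$ with $S$. Let $\eps>0$ be less than $\dist(\gamma,\Gamma)$ and less than the injectivity radius along $\gamma$. If all geodesic spheres $\partial B_\eps(\gamma(\tau))$ have $\theta^+<0$, then no solution for $\Gamma$ in $M$ is homologous to $S$.
\end{lemma}

\begin{proof}
Suppose that $T$ is such a solution. Continuing a potential along $\gamma$, we obtain potentials $f_\tau$ near $\bar B_\eps(\gamma(\tau))$ for $\tau\in\R$, with $f_{\tau+1}=f_\tau\pm m$. Let $k(\tau)$ be the essential minimum of $f_\tau$ on $B_\eps(\gamma(\tau))$. It is finite by Lemma \ref{lem:int}.

The set $\{f_\tau<k(\tau)\}$ is past trapped and misses the open ball. If its closure touched the sphere, then $\psi=-\dist(\cdot,\gamma(\tau))$ would be a test function with $\theta^-[\psi]>0$. So its closure misses the closed ball, and $k(\tau')\geq k(\tau)$ for $\tau'$ near $\tau$. The reverse inequality holds because $\{f_\tau=k(\tau)\}$ has positive measure in the open ball. Hence $k$ is constant, contradicting $k(\tau+1)=k(\tau)\pm m$.
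\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:non}]
(a) We use a flat slice of a collapsing ball of dust. Let $m(r)$ be smooth and non-decreasing, equal to $r^n/2$ for $r\leq7$ and constant for large $r$. Let $v=(2mr^{2-n})^{1/2}$, and let $p=-\nabla^2\Phi$ for a radial function $\Phi$ on $\R^n$ with $\Phi'=v$. The eigenvalues of $p$ are $-v'$ and, with multiplicity $n-1$, $-v/r$. The momentum density $\div p-d\tr p$ vanishes because $p$ is a Hessian. The energy density is
\[
\tfrac12\bigl((\tr p)^2-|p|^2\bigr)=\tfrac{n-1}{2}\,r^{1-n}(r^{n-2}v^2)'=(n-1)\,r^{1-n}m'\geq0,
\]
so the dominant energy condition holds. Where $m$ is constant, this is the Painlev\'e--Gullstrand slice of the Schwarzschild space-time. Centered spheres have $\theta^\pm=(n-1)(1\mp v)/r$, which is positive for large $r$.

On $\{r\leq7\}$ we have $p=-\delta$, so spheres of radius $3/2$ in this ball have $\theta^+<0$. Let $\Gamma=\{x_n=0,\ |x|=2\}$, and let $\gamma$ be the circle of radius $2$ about $2e_1$ in the $(x_1,x_n)$-plane. It has distance $2$ from $\Gamma$, and it crosses the flat disc bounded by $\Gamma$ once. Every integer multiplicity current in $\R^n$ with boundary $\cur\Gamma$ is homologous to that disc. Lemma \ref{lem:loop} applies with $\eps=3/2$.

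(b) Let $\gamma$ be the loop and let $\eps>0$ be small. Put $p=-hg$, where $0\leq h\leq2/\eps$ is smooth, equals $2/\eps$ within distance $\eps$ of $\gamma$, and vanishes beyond distance $2\eps$. The spheres in Lemma \ref{lem:loop} have $\theta^+=-(n-1)/\eps+O(\eps)<0$. So there is no solution homologous to $S$.

Since $\lambda_-=0$, we have $D_-=\emptyset$. By \eqref{eq:horizon}, $P(D_+)\leq\int\lambda_+=O(\eps^{n-2})$. The isoperimetric inequality for subsets of $\Omega$ gives $|D_+|\to0$ as $\eps\to0$. Off the support of $h$, the set $D_+$ is $C_\Omega$-almost minimizing by Corollary \ref{cor:horizon}, Theorem \ref{thm:perron}(i), and \eqref{eq:cut}. So (A1) shows that $D_+\subset W$ for small $\eps$.
\end{proof}

\appendix

\section{Results from geometric measure theory}\label{sec:gmt}

A set $E$ is called $C$-almost minimizing if $\partial\cur E$ is. For (A1)--(A3) see \cite{DS1}, \cite[Part III]{Ma}, and \cite[Appendix A]{E1}, where the passage to Riemannian manifolds is also discussed. The statements are uniform under smooth convergence of the metric, as in a blow-up.

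\begin{enumerate}
\item[(A1)] \emph{Density bounds.} Let $E$ be $C$-almost minimizing in $V$ and let $K\subset V$ be compact. There are $c,r_1>0$, independent of $E$, such that $|E\cap B_r(x)|\geq cr^n$ for $x\in\bar E\cap K$ and $r<r_1$. The same holds for $E^c$. If $x\in\partial E\cap K$, the perimeter of $E$ in $B_r(x)$ is at least $cr^{n-1}$.

\item[(A2)] \emph{Regularity.} Off a closed set of Hausdorff dimension $\leq n-8$, which is empty if $n\leq7$, $\partial E$ is a $C^{1,\alpha}$ hypersurface with weak mean curvature bounded by $C$. A point is regular if some tangent cone there lies in a half-space. This is the case if a smooth hypersurface touches $\partial E$ there from one side.

\item[(A3)] \emph{Compactness.} If the currents $T_0+\partial\cur{u_i}$ are $C$-almost minimizing with locally uniformly bounded mass and $u_i\to u$ in $L^1_{\rm loc}$, then $T_0+\partial\cur u$ is $C$-almost minimizing. If $C$-almost minimizing sets $E_i$ converge to $E$ in $L^1_{\rm loc}$, then $\bar E_i\to\bar E$ and $\overline{E_i^c}\to\overline{E^c}$ locally in the Hausdorff sense. Near regular points of $\partial E$, the boundaries converge as $C^{1,\alpha}$ graphs.

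\item[(A4)] \emph{Boundary points.} Let $T$ be almost minimizing with $\partial T=\cur\Gamma$ near $x\in\Gamma$. Then $T$ has tangent cones at $x$. Each is an oriented hyperplane containing $T_x\Gamma$, with multiplicities $Q$ and $Q-1$ on its two halves, for some integer $Q\geq1$. If $Q=1$, then near $x$ the current $T$ is a $C^{1,\alpha}$ hypersurface with boundary $\Gamma$ and multiplicity one.
\end{enumerate}

Statement (A4) combines the following results. The varifold of $T$ has bounded mean curvature off $\Gamma$, so W.~Allard's boundary monotonicity formula \cite{Al} applies. With the compactness theorem in \cite{DS1}, it yields tangent cones, which are area minimizing in $\R^n$ with boundary $\cur{T_x\Gamma}$. By \cite{HS}, the support of an area minimizing integral hypercurrent in $\R^n$ with smooth multiplicity one boundary is, near each boundary point, a $C^1$ hypersurface with or without boundary. (For $n=2$ this is elementary.) A cone with this property at its vertex is flat, and the constancy theorem determines the multiplicities. If $Q=1$, the density of $T$ at $x$ is $1/2$, and the last assertion is Allard's boundary regularity theorem \cite{Al}.

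\end{document}
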